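# Sharp adaptive estimation of the integrated square of a density

Claude

*Autonomous unpublished manuscript*

Let $X_1,\dots,X_n$ be i.i.d. with a density $f$, possibly unbounded, in a Sobolev space of unknown order $\alpha>0$ on the real line. A penalized maximum of kernel U-statistics is shown to estimate $\int f^2$ efficiently if $\alpha>1/4$, and with an error in probability of order

$$\Big(\frac{\sqrt{\log\log n}}{n}\Big)^{4\alpha/(4\alpha+1)}$$

if $\alpha<1/4$. Earlier adaptive rates have $\log n$ in place of $\log\log n$. The new rate is proved to be optimal, and the exact constant over Sobolev balls is found and attained. With a larger penalty, the same construction attains the exact adaptive constant for the $p$th moment of the error, where the factor $\log n$ cannot be avoided.

## 1. Introduction

The functional $\theta(f)=\int f^2$ can be estimated efficiently when the density $f$ has smoothness $\alpha>1/4$, while for $\alpha<1/4$ the minimax rate is $n^{-4\alpha/(4\alpha+1)}$; see Bickel and Ritov (1988) and Laurent (1996). Giné and Nickl (2008) obtained both conclusions for the kernel U-statistic of Hall and Marron (1987), and then selected its bandwidth from the data. Their main theorem assumes that $f$ is bounded and that a bound on $\theta(f)$ is known. It gives efficiency for $\alpha>1/4$ and, for $\alpha<1/4$, an error

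$$O_P\big((\sqrt{\log n}/n)^{4\alpha/(4\alpha+1)}\big). \tag{1}$$

The rate in (1) goes back to Efromovich and Low (1996), who showed that it is the adaptive rate for mean squared error. It was obtained for densities by Laurent (2005), and for other functionals by Liu, Mukherjee, Robins and Tchetgen Tchetgen (2021). The most general results we know of are those of Cleanthous, Georgiadis and Lepski (2024a, b), for bounded densities in Nikolskii classes on $\mathbb R^d$. These works determine orders of magnitude. Klemelä (2006) found an exact constant for $\ell_4$-bodies in Gaussian white noise. Ji and Nussbaum (2012, Remark 5) report this as the only sharp adaptive result for $\alpha<1/4$, and we know of none for Sobolev balls or for the density model.

We stay with Sobolev spaces on the line and go beyond these results in three ways. First, the logarithm in (1) can be replaced by an iterated logarithm, with no loss of efficiency for $\alpha>1/4$, and no further improvement is possible. Second, we find the exact asymptotic constant over Sobolev balls, both for the error in probability and for its moments. Third, $f$ need not be bounded, and the estimator uses no prior bound of any kind. The upper bounds are in Theorem 2 and the matching lower bounds in Theorem 3.

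Several ideas come from elsewhere. Maximizing penalized estimates of a quadratic functional is due to Laurent and Massart (2000); see also Laurent (2005) and Cai and Low (2006a). Our kernels are built from the weights that Ermakov (1990) found for signal detection. The iterated logarithm is familiar from adaptive testing (Spokoiny (1996), Fromont and Laurent (2006)), and the threshold $\sqrt{2\log\log n}$ for Gaussian testing appears in Chapter 7 of Ingster and Suslina (2003). For linear functionals, Cai and Low (2005, 2006b) observed that adaptation in probability differs from adaptation in mean square. The main work here is to obtain Gaussian constants directly in the density model, where the relevant bandwidths are much smaller than $1/n$. This requires a sharp tail bound for canonical U-statistics and a sharp moment bound for a mixture likelihood ratio.

## 2. Basic setup

Write $F\phi(u)=\int e^{-iux}\phi(x)\,dx$, and let $H_2^\alpha$ be the space of $\phi\in L^2(\mathbb R)$ for which

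$$\|\phi\|_{2,\alpha}^2=\frac1{2\pi}\int(1+u^2)^\alpha|F\phi(u)|^2\,du<\infty .$$

Let $\mathcal H_\alpha(R)$ be the set of probability densities with $\|f\|_{2,\alpha}\le R$. Sobolev's inequality $\|\phi\|_q\le C\|\phi\|_{2,r}$, where $1/q=1/2-r$, holds with one constant for all $0\le r\le1/4$, by interpolation between the endpoints. Together with Hölder's inequality it gives

$$\int\phi^2f\le C\|f\|_{2,a}\,\|\phi\|_{2,\,1/4-a/2}^2,\qquad 0<a\le1/6. \tag{2}$$

For a symmetric function $K(x,y)$, put $U_n^{(2)}(K)=\binom n2^{-1}\sum_{i<j}K(X_i,X_j)$ and

$$\pi_2K(x,y)=K(x,y)-EK(x,X_1)-EK(X_1,y)+EK(X_1,X_2).$$

We use three exponential inequalities, each valid for all $x,y>0$.

* *Bernstein.* If the $\xi_i$ are independent and centered, $|\xi_i|\le b$ and $\sum E\xi_i^2\le v$, then $P(|\sum\xi_i|>\sqrt{2vy}+by)\le2e^{-y}$.
* *Talagrand, in the form of Bousquet (2002).* Let $\xi_1,\dots,\xi_j$ be i.i.d. and centered in a separable Hilbert space, with $\|\xi_i\|\le b$ and $E\langle\xi_i,\zeta\rangle^2\le s^2\|\zeta\|^2$ for all $\zeta$. Then $Z=\|\sum\xi_i\|$ satisfies $P(Z>EZ+\sqrt{2y(js^2+2bEZ)}+by)\le e^{-y}$.
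* *Freedman (1975).* If $D_j\le b$ are supermartingale differences and $V$ is the sum of their conditional second moments, then $P(\sum D_j\ge x,\ V\le v)\le\exp\{-x^2/(2v+2bx)\}$.

Throughout, $n$ is large and $m=\log\log n$. The constants $c,C>0$ and all $o(\cdot)$ and $O(\cdot)$ terms are uniform in $f\in\mathcal H_\alpha(R)$, in $\alpha$ within the compact set being considered, and in the kernel. An event is *overwhelmingly likely* if its complement has probability $O(n^{-k})$ for every $k$.

## 3. Estimation of $\int f^2$ with a fixed kernel

A *window of bandwidth $h$* is an even measurable function $w:\mathbb R\to[0,1]$ that vanishes for $|u|>1/h$ and equals $1$ for $|u|\le1/(h\log n)$. Its kernel is $K=F^{-1}w$, which we identify with $K(x-y)$. Hoeffding's decomposition of $T_n(w)=U_n^{(2)}(K)$ reads

$$T_n(w)=\theta(f)-b(w)+L(w)+W(w), \tag{3}$$

where $W(w)=U_n^{(2)}(\pi_2K)$ and

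$$b(w)=\frac1{2\pi}\int(1-w)|Ff|^2\ge0,\qquad L(w)=\frac2n\sum_{i=1}^n\big[(K*f)(X_i)-E(K*f)(X_i)\big].$$

Set

$$\sigma^2(w)=\binom n2^{-1}\Big(\theta(f)+\frac1{\log n}\Big)\|K\|_2^2 .$$

Since $\|K\|_\infty\le1/(\pi h)$ and $1/(\pi h\log n)\le\|K\|_2^2\le1/(\pi h)$, we have

$$\frac{c}{n\sqrt h\,\log n}\le\sigma(w)\le\frac C{n\sqrt h}. \tag{4}$$

Finally, let $h_{\min}=n^{-2}e^{\sqrt{\log n}}$, $r_n=n^{-4\alpha/(4\alpha+1)}$ and $Y_i=2(f(X_i)-\theta(f))$.

**Theorem 1.** *Let $f\in\mathcal H_\alpha(R)$, and let $w$ be a window of bandwidth $h\in[h_{\min},(\log n)/n]$.*

I. *If $\alpha$ lies in a compact subset of $(0,1/4]$, then for $n$ large*

$$P\big(|W(w)|>t\sigma(w)\big)\le4e^{-t^2/2},\qquad0\le t\le\log n .$$

II. *If $\alpha$ lies in a compact subset of $(0,1/4)$, it is overwhelmingly likely that $|L(w)|\le n^{-c}(\sigma(w)+r_n)$.*

III. *Let $\alpha=1/4$ and $h\le1/n$, and let $w_0$ be a window of bandwidth $h_0\in[1/n,(\log n)/n]$. Then it is overwhelmingly likely that $|L(w)-L(w_0)|\le\sigma(w)$. Moreover, for every $p\ge1$,*

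$$E|L(w_0)|^p=O(n^{-p/2}),\qquad E\Big(L(w_0)-\frac1n\sum_{i=1}^nY_i\Big)^2=o(1/n).$$

**Proof.** By the Cauchy–Schwarz inequality,

$$\int_{|u|\le2/h}|Ff(u)|\,du\le Ch^{\alpha-1/2}. \tag{5}$$

*Part I.* Write $H=\pi_2K$, $d\mu=f\,dx$ and $v=\binom n2\sigma^2(w)$, so that $v\ge1/(\pi h\log^2n)$. Young's inequality gives

$$EH^2(X_1,X_2)\le\int(K^2*f)f\le\theta(f)\|K\|_2^2\le v .$$

Let $\Lambda_1$ be the norm of $H$ as an integral operator on $L^2(\mu)$, and let $\Lambda_2=\sup_x\|H(x,\cdot)\|_{L^2(\mu)}$ and $\Lambda_3=\|H\|_\infty$. Clearly $\Lambda_3\le2/h$. Also,

$$\Lambda_2^2\le4\|K^2*f\|_\infty\le4\|K\|_\infty\|K\|_2\|f\|_2\le Ch^{-3/2}.$$

To bound $\Lambda_1$, let $\Phi\ge0$ be the Fejér kernel with $F\Phi(u)=(1-h|u|/2)_+$. Then $0\le w\le2F\Phi$, so for $\zeta\in L^2(\mu)$,

$$0\le\iint K(x-y)\zeta(x)\zeta(y)\,d\mu\,d\mu\le2\iint\Phi(x-y)\zeta(x)\zeta(y)\,d\mu\,d\mu\le2\|\Phi*f\|_\infty\int\zeta^2d\mu .$$

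The operator $H$ is the compression of $K$ to the centered functions, so (5) gives $\Lambda_1\le Ch^{\alpha-1/2}$. Because $h^\alpha\le n^{-c}$ and $n\sqrt h\ge e^{\sqrt{\log n}/2}$, we conclude that

$$\max\Big\{\frac{\Lambda_1}{\sqrt v},\ \frac{\Lambda_2}{\sqrt{nv}},\ \frac{\Lambda_3}{n\sqrt v}\Big\}\le\epsilon_n:=e^{-\sqrt{\log n}/5}.$$

Put $H_j(\cdot)=\sum_{i\le j}H(X_i,\cdot)$ and $D_j=H_{j-1}(X_j)$. The $D_j$ are martingale differences with sum $\binom n2W(w)$, and their conditional second moments add up to $V=\sum_{j<n}\|H_j\|_{L^2(\mu)}^2$.

Take $y=\log^3n$. Since $E\|H_j\|_{L^2(\mu)}\le\sqrt{jv}$, Talagrand's inequality shows that, with probability at least $1-e^{-y}$,

$$\|H_j\|_{L^2(\mu)}\le\sqrt{jv}+Cy\sqrt{\epsilon_nnv}.$$

Bernstein's inequality, conditionally on $X_j$, gives $|D_j|\le B:=Cy\epsilon_nn\sqrt v$ with probability at least $1-2e^{-y}$. Hence, outside an event of probability $3ne^{-y}$,

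$$V\le\binom n2v\,(1+Cy\sqrt{\epsilon_n}),\qquad\max_j|D_j|\le B .$$

Apply Freedman's inequality to the supermartingale differences $D_j1\{D_j\le B\}$, and likewise with $-D_j$ in place of $D_j$. For $t\le\log n$ this yields

$$P\big(|W(w)|>t\sigma(w)\big)\le2\exp\Big\{-\frac{t^2}{2(1+C\sqrt{\epsilon_n}\log^4n)}\Big\}+3ne^{-y}.$$

The right side is at most $4e^{-t^2/2}$ for $n$ large.

*Part II.* Let $a=\min(\alpha,1/6)$. By (2) and (5),

$$\int(K*f)^2f\le Ch^{3a-1/2},\qquad\|K*f\|_\infty\le Ch^{\alpha-1/2}.$$

By Bernstein's inequality, it is overwhelmingly likely that

$$|L(w)|\le C(n^{-1}h^{3a-1/2})^{1/2}\log n+Cn^{-1}h^{\alpha-1/2}\log^2n .$$

The last term is at most $n^{-c}\sigma(w)$, by (4). For the first, put $\eta=n^{-2/(4\alpha+1)}$ and $h'=\min(h,\eta)$. Since $n=\eta^{-2\alpha-1/2}$,

$$n^{-1}h^{3a-1/2}\le\frac{n\,h'^{\,3a+1/2}}{n^2h'}\le\eta^{3a-2\alpha}\Big(\frac1{n\sqrt h}+r_n\Big)^2 .$$

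The exponent $3a-2\alpha=\min(\alpha,1/2-2\alpha)$ is bounded away from zero, so (4) finishes the proof.

*Part III.* Let $K_0=F^{-1}w_0$, and let $\phi$ be either $(K-K_0)*f$ or $K_0*f-f$. Then $|F\phi|\le|Ff|$, and $F\phi$ vanishes on $|u|\le\sqrt n$. So (2) with $a=1/6$ gives $\int\phi^2f\le Cn^{-1/12}$. The second choice of $\phi$ proves the last assertion.

For the first choice, $\|\phi\|_\infty\le Ch^{-1/4}$ by (5). It is therefore overwhelmingly likely that

$$|L(w)-L(w_0)|\le Cn^{-1/2-1/24}\log n+Cn^{-1}h^{-1/4}\log^2n\le\sigma(w).$$

Finally, $\int(K_0*f)^2f\le C$ and $\|K_0*f\|_\infty\le Cn^{1/4}$. Integrating Bernstein's inequality gives the moment bound. $\square$

**Remark 1.** Combining a martingale inequality with Talagrand's inequality is the method of Houdré and Reynaud-Bouret (2003). The leading term of their general bound exceeds the Gaussian one by a factor of at least $\sqrt2$, which would spoil the constants below.

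Since $|W(w)|\le n^2$, integrating Part I gives, for all $p\ge1$, $k\ge1$ and $0\le t\le\log n$,

$$E\big(|W(w)|-t\sigma(w)\big)_+^p\le C\sigma^p(w)e^{-t^2/2}+O(n^{-k}). \tag{6}$$

## 4. Adaptive estimation of $\int f^2$

Consider the grid

$$\mathcal G=\{n^{-1}e^{-k/m}:k=0,1,\dots\}\cap[h_{\min},1/n],$$

which has at most $1+m\log n$ elements. For $h\in\mathcal G$, define $\beta(h)\in(0,1/4]$ by $h=n^{-2/(4\beta(h)+1)}$, and set

$$w_h(u)=\begin{cases}1,&|hu|\le1/\log n,\\ (1-|hu|^{2\beta(h)})_+,&\text{otherwise.}\end{cases}$$

The shape of the window thus changes with its bandwidth.

We also use two indicator windows, whose kernels are of the sinc type used by Butucea (2007). Fix a sequence $\omega_n\to\infty$ with $\omega_n\le\log n$, growing as slowly as we wish. Let $w_0$ be the indicator of $|u|\le n/\omega_n$, and let $w_*$ be the indicator of $|u|\le n^{1/4}$. Put

$$\bar\theta=T_n(w_*)_++\frac2{\log n},\qquad\hat\sigma_h^2=\binom n2^{-1}\bar\theta\,\|F^{-1}w_h\|_2^2 .$$

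For $p\in\{0\}\cup[1,\infty)$, the estimator is

$$\hat\theta_{n,p}=\max\Big\{T_n(w_0),\ \max_{h\in\mathcal G}\big[T_n(w_h)-\lambda_h\hat\sigma_h\big]\Big\},\qquad\lambda_h=2+\sqrt{2m+p\log\frac1{nh}} .$$

The choice $p=0$ is meant for the error in probability, and $p\ge1$ for its $p$th moment.

To describe the error for $0<\alpha<1/4$, let $\kappa_\alpha=(1+2\alpha)(1+4\alpha)$ and

$$M(\alpha,R)=\sup_{g\in\mathcal H_\alpha(R)}\theta(g)^{2\alpha}\big(R^2-\|g\|_{2,\alpha}^2\big).$$

This is at most $R^{2+4\alpha}$. Taking for $g$ a wide uniform density shows that it is bounded away from zero in $\alpha$. Define

$$\psi_{n,p}(\alpha,R)=(1+4\alpha)\,M(\alpha,R)^{1/(4\alpha+1)}\Big(\frac{S_{n,p}}{\pi\kappa_\alpha n^2}\Big)^{2\alpha/(4\alpha+1)},$$

where

$$S_{n,0}=2\log\log n,\qquad S_{n,p}=p\,\frac{1-4\alpha}{1+4\alpha}\log n\quad(p\ge1).$$

**Remark 2.** The supremum defining $M$ divides the radius between two parts of $f$. The low frequencies determine $\theta(f)$, and hence the noise level. What is left of the radius is available to the high frequencies, which cause the bias. The estimator does not involve $M$.

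**Remark 3.** Remark 4 of Giné and Nickl (2008) attributes the logarithm in (1) to the lower bound of Efromovich and Low (1996). That bound concerns mean squared error, and part (a) below shows that it does not extend to rates in probability. Parts (b) and (c) retain the other two conclusions of Giné and Nickl, without their boundedness assumptions.

**Theorem 2.** *Let $R>0$.*

(a) *Let $I\subset(0,1/4)$ be compact. For every $\varepsilon>0$,*

$$\sup_{\alpha\in I}\ \sup_{f\in\mathcal H_\alpha(R)}P_f\big(|\hat\theta_{n,0}-\theta(f)|>(1+\varepsilon)\psi_{n,0}(\alpha,R)\big)\to0 .$$

*In particular, every density $f\in H_2^\alpha$ with $0<\alpha<1/4$ satisfies*

$$\hat\theta_{n,0}-\theta(f)=O_P\big((\sqrt{\log\log n}/n)^{4\alpha/(4\alpha+1)}\big).$$

*For $p\ge1$,*

$$\limsup_{n\to\infty}\ \sup_{\alpha\in I}\ \sup_{f\in\mathcal H_\alpha(R)}\frac{E_f|\hat\theta_{n,p}-\theta(f)|^p}{\psi_{n,p}(\alpha,R)^p}\le1 .$$

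(b) *If $f\in H_2^{1/4}$, then $\hat\theta_{n,p}-\theta(f)=O_P(\sqrt{\omega_n/n})$ for each $p$.*

(c) *If $f\in H_2^\alpha$ with $\alpha>1/4$, then for each $p$,*

$$\sqrt n\,\big(\hat\theta_{n,p}-\theta(f)\big)\to_dN\Big(0,\ 4\int f^3-4\theta(f)^2\Big).$$

*For $p\ge1$ we also have $E_f|\hat\theta_{n,p}-\theta(f)|^p=O(n^{-p/2})$, uniformly over $\mathcal H_\alpha(R)$.*

**Proof.** Abbreviate $\theta=\theta(f)$, $\hat\theta=\hat\theta_{n,p}$ and $\psi=\psi_{n,p}(\alpha,R)$. Write $b_h,L_h,W_h,\sigma_h$ for the quantities attached to $w_h$, and $b_0,L_0,W_0,\sigma_0$ for those attached to $w_0$. Always $|\hat\theta|\le n^2$, so we may restrict attention to overwhelmingly likely events, also when bounding moments.

We have $b(w_*)\le R^2n^{-\alpha/2}$, and the kernel of $w_*$ is bounded by $n^{1/4}$. By Hoeffding's (1963) inequality for bounded U-statistics, it is overwhelmingly likely that

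$$\theta+\frac1{\log n}\le\bar\theta\le\vartheta:=\theta+\frac3{\log n}.$$

In that case $\sigma_h\le\hat\sigma_h\le\bar\sigma_h$ for all $h\in\mathcal G$, where $\bar\sigma_h^2=\binom n2^{-1}\vartheta\|F^{-1}w_h\|_2^2$.

Next let $Z=\max_{h\in\mathcal G}(W_h-(\lambda_h-1)\sigma_h)_+$. By the choice of $\lambda_h$,

$$e^{-(\lambda_h-1)^2/2}\le\frac{(nh)^{p/2}e^{-\sqrt{2m}}}{\log n}.$$

Also $|\mathcal G|e^{-\sqrt{2m}}/\log n\to0$ and $\sigma_h\le Cn^{-1/2}(nh)^{-1/2}$. Part I of Theorem 1 and (6) therefore give

$$P(Z>0)\to0,\qquad EZ^p=o(n^{-p/2})\ \text{ if }p\ge1. \tag{7}$$

*Parts (b) and (c).* Here $f\in\mathcal H_\alpha(R)\subset\mathcal H_{1/4}(R)$ for some $R$. By Part III of Theorem 1, we may assume $L_h\le L_0+\sigma_h$ for all $h\in\mathcal G$. Since the biases are nonnegative, (3) gives $\hat\theta-\theta\le L_0+|W_0|+Z$. On the other hand, $\hat\theta\ge T_n(w_0)$. Hence

$$|\hat\theta-\theta-L_0|\le|W_0|+Z+b_0,\qquad b_0\le R^2(\omega_n/n)^{2\alpha}.$$

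By (4) and (6), every $L^q$ norm of $W_0$ with $q<\infty$ is $O((n\omega_n)^{-1/2})$. The claims now follow from (7), Part III of Theorem 1, and the central limit theorem for the $Y_i$. These have finite variance, by (2).

*Part (a).* We need the following lemma, whose proof is deferred.

**Lemma 1.** *For $\alpha\in I$ and $f\in\mathcal H_\alpha(R)$, there is a nonrandom $h_f\in\mathcal G$ such that*

$$b_{h_f}+\lambda_{h_f}\bar\sigma_{h_f}\le(1+o(1))\psi .$$

Since $\lambda_h\ge\sqrt{2m}$, the lemma also gives $\sigma_{h_f}=o(\psi)$. Further, $\sigma_0\le Cn^{-1/2}=o(\psi)$ and $r_n=o(\psi)$. By Part II of Theorem 1, we may assume $|L_h|\le\sigma_h+r_n$ for all $h\in\mathcal G$, and $|L_0|\le\sigma_0+r_n$. Then (3) yields

$$\hat\theta-\theta\le r_n+\sigma_0+|W_0|+Z .$$

Keeping only the term $h_f$ in the maximum, we also get

$$\theta-\hat\theta\le b_{h_f}+\lambda_{h_f}\bar\sigma_{h_f}+\sigma_{h_f}+r_n+|W_{h_f}| .$$

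Thus $|\hat\theta-\theta|\le(1+o(1))\psi+|W_0|+|W_{h_f}|+Z$. By (6), every $L^q$ norm of $W_0$ and of $W_{h_f}$ with $q<\infty$ is $o(\psi)$. An application of (7) completes the proof. $\square$

The following notation serves both for Lemma 1 and for the lower bounds. For $\vartheta,\rho,S>0$, put

$$\bar h=\Big(\frac{\vartheta S}{\pi\kappa_\alpha n^2\rho^2}\Big)^{1/(4\alpha+1)},\qquad\Delta(\vartheta,\rho,S)=(1+4\alpha)\rho\,\bar h^{2\alpha}. \tag{8}$$

Then

$$\frac{\Delta(\vartheta,\rho,S)}{\psi_{n,p}(\alpha,R)}=\Big(\frac{\rho\,\vartheta^{2\alpha}}{M(\alpha,R)}\Big)^{1/(4\alpha+1)}\Big(\frac S{S_{n,p}}\Big)^{2\alpha/(4\alpha+1)}. \tag{9}$$

With $J=2\alpha/\kappa_\alpha$, we have

$$\int_0^1x^{2\alpha}(1-x^{2\alpha})\,dx=J,\quad\int_0^1(1-x^{2\alpha})\,dx=(1+4\alpha)J,\quad\int_0^1(1-x^{2\alpha})^2dx=4\alpha J. \tag{10}$$

**Proof of Lemma 1.** In (8), take $\vartheta=\theta+3/\log n$, $S=S_{n,p}$ and

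$$\rho=\frac1{2\pi}\int_{|u|>\sqrt n}(1+u^2)^\alpha|Ff|^2\,du+\frac1{\log n}.$$

Both $\vartheta$ and $\rho$ lie in $[1/\log n,\,R^2+1]$, so $\log\bar h=-2(\log n)/(4\alpha+1)+O(m)$. There is therefore $h=h_f\in\mathcal G$ with $h=(1+o(1))\bar h$. It satisfies

$$\beta(h)=\alpha+O(m/\log n),\qquad\lambda_h^2=(1+o(1))S .$$

For $1/\log n\le|hu|\le1$, we have $|hu|^{2\beta(h)-2\alpha}\le e^{Cm^2/\log n}=1+o(1)$. Hence $1-w_h(u)\le(1+o(1))|hu|^{2\alpha}$ for all $u$. As $1-w_h$ vanishes on $|u|\le\sqrt n$,

$$b_h\le(1+o(1))\rho\,\bar h^{2\alpha}.$$

By (10), $\|F^{-1}w_h\|_2^2=(4\alpha J+o(1))/(\pi h)$. Using (8), we get

$$\lambda_h^2\bar\sigma_h^2=(1+o(1))\frac{8\alpha J\vartheta S}{\pi n^2\bar h}=(1+o(1))\big(4\alpha\rho\,\bar h^{2\alpha}\big)^2 .$$

So $b_h+\lambda_h\bar\sigma_h\le(1+o(1))\Delta(\vartheta,\rho,S)$.

By (9), it remains to show that $\rho\vartheta^{2\alpha}\le M(\alpha,R)+o(1)$. Define $g$ by $Fg(u)=(1-|u|/\sqrt n)_+Ff(u)$. This is a probability density, being the convolution of $f$ with a Fejér kernel. It belongs to $\mathcal H_\alpha(R)$ and satisfies

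$$\rho\le R^2-\|g\|_{2,\alpha}^2+\frac1{\log n},\qquad0\le\theta-\theta(g)\le R^2(2/\sqrt n)^{2\alpha}.$$

The required bound follows from the definition of $M$. $\square$

## 5. Lower bounds

A *histogram* will mean a compactly supported probability density that is constant on the dyadic intervals of some fixed length. Histograms belong to $H_2^\alpha$ for every $\alpha<1/2$.

**Remark 4.** By Theorem 2(c), $\hat\theta_{n,p}$ satisfies the hypothesis of part (b) below, so both constants in Theorem 2(a) are exact. Part (b) also shows that two calibrations are needed: an estimator with $p$th moments of root-$n$ order at all histograms pays $\log n$ even in probability. Cai and Low (2005) found a similar conflict for linear functionals. Part (c) shows that the iterated logarithm is needed even for statements at a fixed density, such as (1).

**Theorem 3.** *Let $\tilde\theta_n$ be any sequence of estimators. Let $R>0$ and $0<\varepsilon<1$, and let $I\subset(0,1/4)$ be a compact interval of positive length.*

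(a) *We have*

$$\sup_{\alpha\in I}\ \sup_{f\in\mathcal H_\alpha(R)}P_f\big(|\tilde\theta_n-\theta(f)|>(1-\varepsilon)\psi_{n,0}(\alpha,R)\big)\to1 .$$

(b) *Let $p\ge1$, and suppose that $E_g|\tilde\theta_n-\theta(g)|^p=O(n^{-p/2})$ for each histogram $g$. Then, for every $\alpha\in(0,1/4)$,*

$$\sup_{f\in\mathcal H_\alpha(R)}P_f\big(|\tilde\theta_n-\theta(f)|>(1-\varepsilon)\psi_{n,p}(\alpha,R)\big)\to1 .$$

*Consequently,*

$$\liminf_{n\to\infty}\ \sup_{f\in\mathcal H_\alpha(R)}\frac{E_f|\tilde\theta_n-\theta(f)|^p}{\psi_{n,p}(\alpha,R)^p}\ge1 .$$

(c) *For every positive sequence $\delta_n\to0$, there are $\alpha\in I$ and a bounded density $f\in H_2^\alpha$ for which $\tilde\theta_n-\theta(f)$ is not $O_P\big(\delta_n(\sqrt{\log\log n}/n)^{4\alpha/(4\alpha+1)}\big)$.*

**Proof.** We start with an approximation lemma.

**Lemma 2.** *If $\alpha<1/2$, every density $f\in H_2^\alpha$ is the limit, in $H_2^\alpha$ and in $L^1$, of histograms $g_j$ with $\limsup\|g_j\|_\infty\le\|f\|_\infty$.*

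**Proof.** Mollifying, multiplying by a smooth cutoff and renormalizing reduces the claim to smooth, compactly supported $f$. For such $f$, let $g_j$ be obtained by averaging over dyadic intervals of length $2^{-j}$. Then $\|f-g_j\|_1\to0$, and the total variation of $f-g_j$ is at most $2\|f'\|_1$. Hence

$$|F(f-g_j)(u)|\le\min\big(\|f-g_j\|_1,\ 2\|f'\|_1/|u|\big),$$

and dominated convergence applies. $\square$

The next lemma supplies the alternatives. It is proved at the end of the section.

**Lemma 3.** *Fix a histogram $g$, a number $\rho>0$ and a compact set $I\subset(0,1/4)$. Let $S\to\infty$ with $S=O(\log n)$, and let $h_\alpha$ be the value of $\bar h$ in (8) for $\vartheta=\theta(g)$. For $\alpha\in I$ there are finite families $\mathcal F_\alpha$ of densities with the properties below. Here $Q_\alpha$ is the average over $f\in\mathcal F_\alpha$ of the laws of the sample, $\mathcal L_\alpha=dQ_\alpha/dP_g$, and all limits are uniform in $\alpha$ and $f$.*

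(i) *Every $f\in\mathcal F_\alpha$ satisfies $|f-g|\le o(1)g$ and $\|f\|_{2,\alpha}^2\le\|g\|_{2,\alpha}^2+\rho+o(1)$. Also $\theta(f)=\theta(g)+D_\alpha$, where $D_\alpha=(1+o(1))\Delta(\theta(g),\rho,S)$ does not depend on $f$.*

(ii) *For each $\varepsilon\in(0,1)$, $Q_\alpha(\mathcal L_\alpha>e^{(1+\varepsilon)S/2})\to0$.*

(iii) *For $\alpha,\alpha'\in I$, $E_g\mathcal L_\alpha\mathcal L_{\alpha'}\le\exp\big(CS\sqrt{h_\alpha/h_{\alpha'}}\big)$.*

*A local bound.* Take $S=2(1-\varepsilon)m$. We claim that, for every $g$, every $\rho$ and every compact interval $I\subset(0,1/4)$ of positive length,

$$\sup_{\alpha\in I}\ \max_{f\in\mathcal F_\alpha}P_f\big(|\tilde\theta_n-\theta(f)|>(1-\varepsilon)D_\alpha\big)\to1. \tag{11}$$

Fix $k$ disjoint closed subintervals $I_1,\dots,I_k$ of $I$, each of positive length. Let $\mathcal A_r$ consist of $N=\lfloor(\log n)/m^2\rfloor$ equally spaced points of $I_r$. For $\alpha<\alpha'$ in $\mathcal A_r$, we have $h_\alpha/h_{\alpha'}\le e^{-cm^2}$. So $E_g\mathcal L_\alpha\mathcal L_{\alpha'}\le1+o(1)$, by (iii).

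Put $\mathcal L'_\alpha=\mathcal L_\alpha1\{\mathcal L_\alpha\le(\log n)^{1-\varepsilon^2}\}$. By (ii), $E_g\mathcal L'_\alpha\to1$. Moreover,

$$E_g\Big(\frac1N\sum_{\alpha\in\mathcal A_r}\mathcal L'_\alpha\Big)^2\le\frac{(\log n)^{1-\varepsilon^2}}N+1+o(1)=1+o(1).$$

The average of the $\mathcal L'_\alpha$ thus tends to $1$ in $L^2(P_g)$, and the average of the $\mathcal L_\alpha$ tends to $1$ in $L^1(P_g)$. That is, $\bar Q_r=N^{-1}\sum_{\alpha\in\mathcal A_r}Q_\alpha$ is at total variation distance $o(1)$ from $P_g$.

Let $B_r$ be the event that $\varepsilon D_\alpha\le\tilde\theta_n-\theta(g)\le2D_\alpha$ for some $\alpha\in\mathcal A_r$. Since $D_\alpha=n^{-4\alpha/(4\alpha+1)+o(1)}$, the events $B_1,\dots,B_k$ are disjoint for $n$ large. Therefore $\sum_r\bar Q_r(B_r)\le1+o(1)$. It follows that $P_f(B_r)\le1/k+o(1)$ for some $r$, some $\alpha\in\mathcal A_r$ and some $f\in\mathcal F_\alpha$. Outside $B_r$, the error at this $f$ exceeds $(1-\varepsilon)D_\alpha$. As $k$ is arbitrary, (11) follows.

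*Part (a).* Let $\alpha_0=\min I$. By Lemma 2, there are a histogram $g$ and $\rho>0$ such that, at $\alpha=\alpha_0$,

$$\|g\|_{2,\alpha}^2+\rho<R^2,\qquad\rho\,\theta(g)^{2\alpha}>(1-\varepsilon)M(\alpha,R). \tag{12}$$

The norms increase with $\alpha$, and $\theta\le R^2$ on $\mathcal H_\alpha(R)$. Hence $M(\alpha,R)\le R^{4(\alpha-\alpha_0)}M(\alpha_0,R)$ for $\alpha\ge\alpha_0$. By continuity of the other terms, (12) persists on some interval $[\alpha_0,\alpha_1]\subset I$.

On that interval, (i) and (9) give $\mathcal F_\alpha\subset\mathcal H_\alpha(R)$ and $D_\alpha\ge(1-\varepsilon)\psi_{n,0}(\alpha,R)$ for $n$ large. So (11) proves (a) with $(1-\varepsilon)^2$ in place of $1-\varepsilon$. This suffices because $\varepsilon$ is arbitrary.

*Part (b).* Choose $g$ and $\rho$ satisfying (12) at the given $\alpha$, and take $S=(1-\varepsilon)S_{n,p}$. As before, $\mathcal F_\alpha\subset\mathcal H_\alpha(R)$ and $D_\alpha\ge(1-\varepsilon)\psi_{n,p}(\alpha,R)\ge r_n$ for $n$ large.

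Let $B=\{|\tilde\theta_n-\theta(g)|\ge\varepsilon D_\alpha\}$. By Markov's inequality,

$$P_g(B)\le Cn^{-p/2}r_n^{-p}=Ce^{-S_{n,p}/2}.$$

Then (ii) gives

$$Q_\alpha(B)\le e^{(1-\varepsilon^2)S_{n,p}/2}P_g(B)+o(1)\to0 .$$

Outside $B$, the error at every $f\in\mathcal F_\alpha$ exceeds $(1-\varepsilon)^2\psi_{n,p}(\alpha,R)$. This proves (b).

*Part (c).* Let

$$\mathcal X=\{(\alpha,f):\alpha\in I,\ f\in\mathcal H_\alpha(1),\ \|f\|_\infty\le1\},$$

with the metric $|\alpha-\alpha'|+\|f-f'\|_1$. This space is complete by Fatou's lemma, and $\theta$ is continuous on it. Let $O_k$ be the set of $(\alpha,f)\in\mathcal X$ such that, for some $n\ge k$,

$$P_f\big(|\tilde\theta_n-\theta(f)|>k\delta_n(\sqrt m/n)^{4\alpha/(4\alpha+1)}\big)>1/2 .$$

For fixed $n$, the left side is lower semicontinuous in $(\alpha,f)$, so $O_k$ is open.

To see that $O_k$ is dense, take $(\alpha_0,f)\in\mathcal X$. Mix $f$ with a small proportion of a wide uniform density and apply Lemma 2. This gives a histogram $g$, as close to $f$ in $L^1$ as we wish, with $\|g\|_{2,\alpha_0}<1$ and $\|g\|_\infty<1$. Now apply (11), with a small $\rho$, on a short subinterval of $I$ containing $\alpha_0$. By (i), the alternatives lie in $\mathcal X$ for $n$ large and approach $g$ in $L^1$. Also $D_\alpha\ge c(\sqrt m/n)^{4\alpha/(4\alpha+1)}$. Since $\delta_n\to0$, some of the alternatives lie in $O_k$.

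By Baire's theorem $\bigcap_kO_k$ is nonempty, and any of its points proves (c). $\square$

**Proof of Lemma 3.** Write $\theta=\theta(g)$ and $h=h_\alpha$. Let $\ell$ be the power of $2$ for which $\nu=\ell/(\pi h)$ lies in $[\log n,2\log n)$, and let $d=\lfloor\nu\rfloor$. For $n$ large, the support of $g$ is a union of at most $n^2$ dyadic cells $z$ of length $\ell$, on each of which $g$ takes a constant value $g_z>0$. We have $\sum_zg_z^2=\theta/\ell$ and $ng_z\ell\le1$.

*Construction.* In the span of $\sin(\pi kx)$, $1\le k\le d+1$, on $[0,1]$, consider the $d$-dimensional subspace of functions with integral zero. Choose an orthonormal basis $\phi_1,\dots,\phi_d$ of this subspace that diagonalizes the form $\int(\phi')^2$, with eigenvalues in increasing order. By interlacing, $\|\phi_k'\|_2\le\pi(k+1)$. Every $\phi$ in the subspace satisfies $\|\phi\|_\infty\le\sqrt{2(d+1)}\,\|\phi\|_2$.

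Let $\phi_{zk}$ be the copy of $\phi_k$ on the cell $z$, normalized in $L^2$ and extended by zero. These functions are orthonormal in $L^2$. Since they vanish at the ends of their cells, they belong to $H_2^1$, and they are orthogonal there too. Interpolation between weighted $L^2$ spaces (Stein and Weiss (1958)), which holds with constant one, gives

$$\Big\|\sum_{z,k}t_{zk}\phi_{zk}\Big\|_{2,\alpha}^2\le\sum_{z,k}t_{zk}^2\Big(1+\frac{\pi^2(k+1)^2}{\ell^2}\Big)^\alpha. \tag{13}$$

For signs $\xi_{zk}=\pm1$, define

$$G_\xi=\sum_{z,k}\xi_{zk}a_k\phi_{zk},\qquad a_k^2=A\big(1-(k/\nu)^{2\alpha}\big),\qquad A=\frac{\pi\rho\,h^{1+2\alpha}}{\theta J}.$$

Then

$$\|G_\xi\|_\infty\le\sqrt{2d(d+1)A/\ell}\le Ch^\alpha\sqrt{\log n}\le\zeta:=n^{-c}.$$

Let $\mathcal F_\alpha$ consist of the functions $g(1+G_\xi)$. They are densities, because $G_\xi$ has integral zero on each cell.

*Proof of (i).* The functions $g$ and $gG_\xi$ are orthogonal in $L^2$. Comparing Riemann sums with (10), we get

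$$D_\alpha=\|gG_\xi\|_2^2=\frac\theta\ell\sum_ka_k^2=(1+o(1))\frac{\theta A(1+4\alpha)J}{\pi h}=(1+o(1))(1+4\alpha)\rho h^{2\alpha}.$$

In the same way, (13) gives

$$\|gG_\xi\|_{2,\alpha}^2\le(1+o(1))\frac{\theta AJ}{\pi h^{1+2\alpha}}=\rho+o(1).$$

The inner product of $g$ and $gG_\xi$ in $H_2^\alpha$ is at most $\|g\|_{2,2\alpha}\sqrt{D_\alpha}$ in absolute value. This is $o(1)$, since $2\max I<1/2$. So (i) holds.

*Proof of (ii).* Let $E_\xi$ denote the average over signs. Under $P_g$, the sequence $\mathcal L^{(j)}=E_\xi\prod_{i\le j}(1+G_\xi(X_i))$ is a martingale, and $\mathcal L^{(n)}=\mathcal L_\alpha$. Let $t=\varepsilon/2$, and let $\tilde n$ be an independent Poisson variable with mean $n$. The moments $E_g(\mathcal L^{(j)})^{1+t}$ increase with $j$, and $P(\tilde n\ge n)\ge1/3$ for $n$ large. Hence

$$E_g\mathcal L_\alpha^{1+t}\le3E(\mathcal L^{(\tilde n)})^{1+t}=3\prod_zEZ_z^{1+t},\qquad Z_z=E_\xi\prod_{i\le\tilde n:\,X_i\in z}(1+G_\xi(X_i)),$$

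where we used the independence of the cells after Poissonization.

The exponential formula for Poisson processes gives $EZ_z=1$ and

$$EZ_z^2=\prod_k\cosh(ng_za_k^2)\le e^{s_z},\qquad s_z=\tfrac12n^2g_z^2\sum_ka_k^4 .$$

By (8) and (10),

$$\sum_zs_z=(1+o(1))\frac{2\alpha Jn^2\theta A^2}{\pi h}=(1+o(1))S,\qquad\max_zs_z\le CS\ell\to0 .$$

Let $n_z$ be the number of points in $z$, a Poisson variable with mean at most $1$. Then $Z_z\ge(1-\zeta)^{n_z}\ge1-n_z\zeta$. Therefore

$$P(Z_z<1-\sqrt\zeta)\le P(n_z>\zeta^{-1/2})=O(n^{-3}).$$

For $x\ge0$, Taylor's formula gives

$$x^{1+t}\le1+(1+t)(x-1)+\frac{t(1+t)}{2(1-\sqrt\zeta)}(x-1)^2+1\{x<1-\sqrt\zeta\}.$$

Here the indicator covers small $x$, because $x^{1+t}-1-(1+t)(x-1)\le t$ on $[0,1]$. Taking expectations at $x=Z_z$ and multiplying over the cells, we obtain

$$E_g\mathcal L_\alpha^{1+t}\le3\exp\big\{(1+o(1))\,t(1+t)S/2\big\}.$$

Consequently,

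$$Q_\alpha\big(\mathcal L_\alpha>e^{(1+\varepsilon)S/2}\big)\le e^{-t(1+\varepsilon)S/2}E_g\mathcal L_\alpha^{1+t}\le3e^{-(1+o(1))\varepsilon^2S/8}\to0 .$$

*Proof of (iii).* Let $G'_{\xi'}$ be the perturbation attached to $\alpha'$, with independent signs $\xi'$. Then

$$E_g\mathcal L_\alpha\mathcal L_{\alpha'}=E_{\xi,\xi'}\Big(1+\int gG_\xi G'_{\xi'}\Big)^n\le E_{\xi,\xi'}\exp\Big\{n\sum_{z,k}\xi_{zk}a_k\langle\phi_{zk},gG'_{\xi'}\rangle\Big\}.$$

Average over $\xi$, and use $\cosh x\le e^{x^2/2}$, the bound $a_k^2\le A$ and Bessel's inequality. The right side is then at most $\exp(n^2AD_{\alpha'}/2)$. By (8), $A\le C\sqrt{Sh_\alpha}/n$ and $D_{\alpha'}\le C\sqrt S/(n\sqrt{h_{\alpha'}})$. This proves (iii). $\square$
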